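\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}
\def\X{\mathcal{X}}
\def\U{\mathcal{U}}
\def\T{\mathcal{T}}
\def\tX{\widetilde{\mathcal{X}}}
\def\D{\mathsf{D}}
\def\E{\mathsf{E}}
\def\C{\mathsf{C}}
\def\H{\mathsf{H}}
\def\K{\mathsf{K}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\Spec{\operatorname{\mathsf{Spec}}}
\def\Sing{\operatorname{\mathsf{Sing}}}
\def\PD{\operatorname{\mathsf{PD}}}
\def\IPD{\operatorname{\mathsf{IPD}}}
\def\pd{\operatorname{\mathsf{pd}}}
\def\depth{\operatorname{\mathsf{depth}}}
\def\grade{\operatorname{\mathsf{grade}}}
\def\height{\operatorname{\mathsf{ht}}}
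\def\End{\operatorname{\mathsf{End}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\syz{\mathsf{\Omega}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\xx{\boldsymbol{x}}

\begin{document}
\title[Classifying resolving subcategories by a socle argument]{A socle argument for the classification of resolving subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dao and Takahashi that, over any commutative noetherian ring, grade consistent functions classify the resolving subcategories of modules of finite projective dimension.
The proof shows that the endomorphisms of a module, modulo those factoring through the subcategory, locally have zero socle.
The same argument gives their classifications of dominant resolving subcategories and of resolving subcategories over locally hypersurface rings.
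Combined with a theorem of Stevenson, it also covers complete intersections.
\end{abstract}
\maketitle

\section{Introduction}

In this paper $R$ is a commutative noetherian ring whose Krull dimension may be infinite.
By a module we mean an object of $\mod R$, the category of finitely generated $R$-modules.
A subcategory of $\mod R$ is \emph{resolving} if the projective modules belong to it and it is stable under direct summands, extensions and syzygies.
Dao and Takahashi \cite{DT} classified several families of resolving subcategories by functions on $\Spec R$.
Our purpose is to derive their classifications from one short argument.

Their work belongs to a line of results describing subcategories by data on a spectrum.
It includes the theorems of Gabriel \cite{Ga} on Serre subcategories, of Hopkins \cite{Hop} and Neeman \cite{N} on perfect complexes, and of Stevenson \cite{St} on singularity categories.
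In those theorems the data are subsets.
A resolving subcategory is stable under syzygies but need not be stable under cosyzygies, and one must also record a number at each prime.

\begin{dfn}[\cite{DT}]
A function $f\colon\Spec R\to\mathbb{N}=\{0,1,2,\dots\}$ is \emph{grade consistent} if $f(\p)\le\grade\p$ for every $\p$, and $f(\p)\le f(\q)$ whenever $\p\subseteq\q$.
\end{dfn}

Write $\PD(R)$ for the category of modules of finite projective dimension.
The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{DT}}]\label{A}
The assignments
$$
\phi(\X)(\p)=\max_{X\in\X}\pd X_\p,\qquad
\psi(f)=\{M\in\mod R\mid\pd M_\p\le f(\p)\text{ for all }\p\}
$$
are mutually inverse bijections between the resolving subcategories $\X$ of $\mod R$ contained in $\PD(R)$ and the grade consistent functions $f$ on $\Spec R$.
\end{thm}

\begin{rem}
The proof in \cite{DT} first classifies the subcategories of modules that are free on the punctured spectrum, using transposes of syzygies of the residue field.
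It then reaches the general case by inductions on nonfree loci.
Sanders \cite{Sa} extends this approach.
The closest work to ours is that of Takahashi \cite{T23}, who classifies the resolving subcategories of perfect complexes and recovers Theorem \ref{A}.
We use his setting.
His proof also starts with a classification in the punctured case, followed by an induction based on Koszul complexes and an analogue of nonfree loci.

A second route passes through infinitely generated modules and the correspondence between resolving subcategories and tilting classes.
It is due to Angeleri H\"ugel, Posp\'{\i}\v{s}il, \v{S}\v{t}ov\'{\i}\v{c}ek and Trlifaj \cite{APST}, and is developed further in \cite{HS,HHL}.
See also the related classification of $t$-structures in \cite{AJS}.

The proof below needs no preliminary classification, no generators for the subcategories, no induction on loci, and no infinitely generated modules.
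\end{rem}

A resolving subcategory $\X$ is \emph{dominant} if, for each prime $\p$, some syzygy $\syz^n\kappa(\p)$ of the residue field of $R_\p$ is a direct summand of $X_\p$ for some $X\in\X$.

\begin{thm}[{\cite[Theorem 1.4]{DT}}]\label{B}
If $R$ is Cohen--Macaulay, then the assignments
\begin{align*}
\phi'(\X)(\p)&=\height\p-\min_{X\in\X}\depth X_\p,\\
\psi'(f)&=\{M\in\mod R\mid\depth M_\p\ge\height\p-f(\p)\text{ for all }\p\}
\end{align*}
are mutually inverse bijections between the dominant resolving subcategories of $\mod R$ and the grade consistent functions on $\Spec R$.
\end{thm}

The method also gives the applications in \cite{DT} to singular rings.
Put $\IPD(M)=\{\p\mid\pd M_\p=\infty\}$ and $\IPD(\X)=\bigcup_{X\in\X}\IPD(X)$.
Let $\D(R)$ be the bounded derived category of $\mod R$, and let $\thick\X$ be its smallest thick subcategory containing $\X$.

\begin{thm}[cf.\ {\cite[Theorem 1.5]{DT}}]\label{Cthm}
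\begin{enumerate}[\rm(1)]
\item
Suppose that every $R_\p$ is a hypersurface.
Then $\X\mapsto(\IPD(\X),\phi'(\X))$ is a bijection from the resolving subcategories of $\mod R$ to the pairs $(W,f)$, where $W\subseteq\Sing R$ is specialization closed and $f$ is grade consistent.
Its inverse sends $(W,f)$ to $\{M\in\psi'(f)\mid\IPD(M)\subseteq W\}$.
\item
Suppose that $R=S/(x_1,\dots,x_c)$ for a regular sequence in a regular ring $S$.
Then $\X\mapsto(\thick\X,\phi'(\X))$ is a bijection from the resolving subcategories of $\mod R$ to the pairs $(\T,f)$, where $\T\subseteq\D(R)$ is a thick subcategory containing $R$ and $f$ is grade consistent.
Its inverse sends $(\T,f)$ to $\T\cap\psi'(f)$.
\end{enumerate}
\end{thm}

Stevenson \cite{St} identifies the subcategories $\T$ in (2) with the specialization closed subsets of $\Sing Y$, where $Y\subseteq\mathbb{P}^{c-1}_S$ is the zero scheme of $\sum x_iy_i$; see \cite[Theorem 1.2]{T23} for a statement with $\dim S<\infty$.
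This substitution, which is also made in \cite{DT}, turns (2) into \cite[Theorem 1.5(2)]{DT}.
We do not reprove Stevenson's theorem, and none of our proofs uses it.

Here is an outline of the argument.
A module $M$ belongs to a resolving subcategory exactly when its endomorphism ring vanishes modulo the maps factoring through the subcategory.
This quotient is a finitely generated $R$-module, so if it is nonzero, then it has nonzero socle at some prime.
In Section \ref{sec:end} we show that a single matrix with entries in the maximal ideal can rule this out.
In Section \ref{sec:pd} we find that matrix at the end of a minimal free resolution, by computing a derived tensor product in two ways.
Section \ref{sec:dom} treats dominant subcategories, where $1\times1$ matrices suffice.
Theorems \ref{A} and \ref{B} are deduced in Section \ref{sec:proofs}, and Theorem \ref{Cthm} in Section \ref{sec:ci}.
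A reader interested only in Theorem \ref{A} can skip Sections \ref{sec:dom} and \ref{sec:ci}.

Several ingredients have precedents.
Reduction to local rings appears in \cite[Proposition 3.3]{DT} and \cite{BIK}, and tensoring one perfect complex with another is a basic device of \cite{Hop,N}.
The diagram chase in Lemma \ref{key} is of the kind used to construct Verdier quotients, and the use of the socle imitates the usual proof of the Auslander--Buchsbaum formula.
What appears to be new is their combination in Lemma \ref{key} and Proposition \ref{perf}.

\begin{conv}
Subcategories are full and closed under isomorphisms.
We set $\pd0=-\infty$ and $\depth0=\infty$, and we count $0$ as maximal Cohen--Macaulay.
Complexes are indexed cohomologically, with $C[n]^i=C^{n+i}$.
Brutal truncations are written $C^{\ge n}$ and $C^{\le n}$, and canonical ones $\tau^{\ge n}C$.

A \emph{resolution} of $C\in\D(R)$ is a bounded above complex of finitely generated projective modules that is isomorphic to $C$ in the derived category.
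We call $C$ \emph{perfect} if it has a bounded resolution.
Over a local ring a perfect complex $C$ has a bounded minimal resolution $F$, and $\pd C=\sup\{i\mid F^{-i}\ne0\}$.
We use the standard fact that Hom modules in $\D(R)$ are finitely generated and commute with localization.

Let $\K(x)$ be the complex $R\xrightarrow{x}R$ in degrees $0,1$, and put $\K(x_1,\dots,x_e)=\K(x_1)\otimes\cdots\otimes\K(x_e)$.
For a module $N$, the cohomology of $\K(\xx)\otimes N$ is killed by $(\xx)$, and its first nonzero term is in degree $\grade((\xx),N)$; see \cite[\S1.6]{BH}.
\end{conv}

\section{Endomorphisms modulo a resolving subcategory}\label{sec:end}

In this section we set up a test for membership in a resolving subcategory, Lemma \ref{key}.
It is convenient to work with complexes.

\begin{dfn}[\cite{T23}]
A subcategory $\U$ of $\D(R)$ is \emph{resolving} if it contains $R$ and is closed under direct summands, extensions and the shift $[-1]$.
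\end{dfn}

Filtering by brutal and by canonical truncations, respectively, gives two closure properties of such a subcategory $\U$.
\begin{enumerate}[(a)]
\item
If $U\in\U$ and $F$ is a bounded complex of projective modules in degrees $\ge0$, then $F\otimes U\in\U$.
In particular $F\in\U$.
\item
If $C\in\D(R)$ and $\H^i(C)[-i]\in\U$ for all $i$, then $C\in\U$.
\end{enumerate}

For a complex $P$, let $\C(P)$ be the cokernel of $P^{-1}\to P^0$.
The next lemma shows that nothing is lost in passing from modules to complexes; compare \cite{T23}.

\begin{lem}\label{bridge}
Let $\X$ be a resolving subcategory of $\mod R$.
Let $\tX$ consist of the complexes $C\in\D(R)$ that satisfy $\H^{<0}(C)=0$ and have a resolution $P$ with $\C(P)\in\X$.
Then $\tX$ is a resolving subcategory of $\D(R)$, and $\tX\cap\mod R=\X$.
\end{lem}

\begin{proof}
Let $C$ and $P$ be as in the statement, and let $Q$ be any resolution of a direct summand of $C$.
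There are chain maps $u\colon Q\to P$ and $v\colon P\to Q$ and a homotopy $h$ with $1=vu+dh+hd$.
On $\C(Q)$ the map $dh$ induces zero, and $hd$ induces a map factoring through $Q^1$.
So $\C(Q)$ is a direct summand of $\C(P)\oplus Q^1$, and lies in $\X$.
Thus $\tX$ is closed under direct summands, and membership can be tested on any resolution.
In particular $\tX\cap\mod R=\X$.

Since $\H^{-1}(P)=0$, the module $\C(P[-1])$ is a syzygy of $\C(P)$.
Hence $C[-1]\in\tX$.
Finally, the mapping cone construction represents an exact triangle by an exact sequence $0\to P'\to P\to P''\to0$ of resolutions.
If $\H^{-1}(P'')=0$, then $0\to\C(P')\to\C(P)\to\C(P'')\to0$ is exact.
So $\tX$ is closed under extensions.
\end{proof}

For the rest of the section, fix a resolving subcategory $\U$ of $\D(R)$.

\begin{dfn}
For $M\in\D(R)$, the endomorphisms of $M$ that factor through an object of $\U$ form an $R$-submodule of $\End_{\D(R)}(M)$.
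We denote the quotient by $\E_\U(M)$.
For a prime $\p$, let $\U_\p\subseteq\D(R_\p)$ consist of the direct summands of the complexes $U_\p$ with $U\in\U$.
\end{dfn}

The $R$-module $\E_\U(M)$ is finitely generated.
It is zero if and only if the identity of $M$ factors through $\U$, that is, if and only if $M\in\U$.

\begin{lem}\label{loc}
Let $M\in\D(R)$.
\begin{enumerate}[\rm(1)]
\item
For each prime $\p$, the subcategory $\U_\p$ is resolving and $\E_\U(M)_\p\cong\E_{\U_\p}(M_\p)$.
\item
If $M\notin\U$, then there is a prime $\p$ such that $M_\p\notin\U_\p$ and $\E_{\U_\p}(M_\p)$ has finite length.
\item
Suppose that $R$ is local and $\E_\U(M)$ has finite length.
Then so does $\E_\U(F\otimes M)$ for every $F$ as in {\rm(a)}.
In particular, so does $\E_\U(M[-1])$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Of the closure properties, only extensions need checking.
Take an exact triangle $A\to B\to C\to A[1]$ with $A,C\in\U_\p$.
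After adding direct summands, we may assume that $A=U_\p$ and $C=V_\p$ with $U,V\in\U$.
The last map is then $\delta/s$ with $\delta\colon V\to U[1]$ and $s\notin\p$.
Complete $\delta$ to an exact triangle $U\to W\to V\to U[1]$.
Then $W\in\U$, and $B\cong W_\p$ because $s$ is a unit in $R_\p$.

An endomorphism of $M_\p$ factors through $\U_\p$ exactly when it has the form $(v/s)(u/t)$ with $u\colon M\to U$, $v\colon U\to M$, $U\in\U$ and $s,t\notin\p$.
This gives the isomorphism.

(2) Take $\p$ minimal in the support of $\E_\U(M)$, and apply (1).

(3) By (1), the hypothesis says that $M_\q\in\U_\q$ for all nonmaximal primes $\q$.
By (a), this property passes to $F\otimes M$.
\end{proof}

We come to the socle argument.

\begin{lem}\label{key}
Let $(R,\m)$ be local, and let $F=(R^a\xrightarrow{d}R^b)$ be a complex in degrees $0,1$, where $a>0$ and the entries of $d$ lie in $\m$.
Let $M\in\D(R)$.
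If $\E_\U(M)$ has finite length and $F\otimes M\in\U$, then $M\in\U$.
\end{lem}

\begin{proof}
Suppose that $\E_\U(M)\ne0$, and let $\alpha\colon M\to M$ represent a nonzero element of its socle.
Put $\beta=(\alpha,0,\dots,0)\colon M\to M^a$.
The components of $d\beta\colon M\to M^b$ lie in $\m\alpha$, so they factor through $\U$.
Hence $d\beta=vu$ for some $u\colon M\to U$ and $v\colon U\to M^b$ with $U\in\U$.

Set $N=F\otimes M$.
It fits into the lower exact triangle below.
Complete $wv$ to the upper exact triangle, and choose $g$ making the diagram commute.
$$
\begin{CD}
N @>>> V @>{\pi}>> U @>{wv}>> N[1]\\
@| @V{g}VV @V{v}VV @|\\
N @>>> M^a @>{d}>> M^b @>{w}>> N[1]
\end{CD}
$$
As $N$ and $U$ are in $\U$, so is $V$.
Since $wvu=wd\beta=0$, we have $u=\pi u'$ for some $u'\colon M\to V$.
Then $d(\beta-gu')=vu-v\pi u'=0$, so $\beta-gu'$ factors through $N$.
Therefore $\beta$, and with it $\alpha$, factors through $V\oplus N\in\U$.
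This contradicts the choice of $\alpha$.
\end{proof}

\section{Complexes of finite projective dimension}\label{sec:pd}

In this section $\U$ is a resolving subcategory of $\D(R)$.
We decide which perfect complexes belong to $\U$, beginning with the local case.

\begin{prop}\label{perf}
Let $R$ be local, and let $M$ and $X$ be perfect complexes with $X\in\U$ and $\pd M\le\pd X$.
If $\E_\U(M)$ has finite length, then $M\in\U$.
\end{prop}

\begin{proof}
By (a), $M[-j]\in\U$ for large $j$.
By Lemma \ref{loc}(3), the hypotheses pass from $M$ to $M[-1]$.
So by descending induction we may assume that $M[-1]\in\U$.
We may also assume that $M\ne0$, so that $n=\pd X$ is an integer.

Let $F$ and $G$ be minimal resolutions of $X[-n]$ and $M[-n]$.
Both lie in degrees $\ge0$, and $F^0\ne0$.
By (a),
$$
F\otimes M\cong(F\otimes G)[n]\cong X\otimes G\in\U.
$$
The exact sequence $0\to F^{\ge2}\to F\to F^{\le1}\to0$ yields an exact triangle
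$$
F\otimes M\longrightarrow F^{\le1}\otimes M\longrightarrow F^{\ge2}[1]\otimes M\longrightarrow(F\otimes M)[1].
$$
Its third term is isomorphic to $F^{\ge2}[2]\otimes M[-1]$, which is in $\U$ by (a).
Hence $F^{\le1}\otimes M\in\U$.
Since $F$ is minimal and $F^0\ne0$, Lemma \ref{key} applies to $F^{\le1}$ and gives $M\in\U$.
\end{proof}

The global statement is the criterion underlying \cite[Theorem 3.5]{DT} and the classification of perfect complexes in \cite{T23}.

\begin{thm}\label{crit}
Let $M$ be a perfect complex.
Suppose that for each prime $\p$ there is a perfect complex $X\in\U$ with $\pd M_\p\le\pd X_\p$.
Then $M\in\U$.
\end{thm}

\begin{proof}
Otherwise, the prime given by Lemma \ref{loc}(2) contradicts Proposition \ref{perf}.
\end{proof}

\begin{ex}
Let $R=k[x,y]$, $X=R/(xy)$ and $M=R/(x)$.
The complexes $F=\K(xy)$ and $G=\K(x)$ resolve $X[-1]$ and $M[-1]$, and
$$
X\otimes G\cong F\otimes M=M\oplus M[-1].
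$$
So the tensor product in the proof of Proposition \ref{perf} already shows that every resolving subcategory containing $X$ contains $M$.
This is \cite[Example 6.2(3)]{DT}.
\end{ex}

\section{Dominant resolving subcategories}\label{sec:dom}

We now compare depths in place of projective dimensions.
Again $\U$ denotes a resolving subcategory of $\D(R)$.
For earlier uses of Koszul cohomology to build modules, see \cite{T14}.

\begin{lem}\label{climb}
Let $N$ be a module with $N[-n]\in\U$ for some $n$.
Let $C\in\U$ be a complex whose cohomology modules are finite direct sums of copies of $N$, the first nonzero one being in degree $t$.
Then $N[-t]\in\U$.
\end{lem}

\begin{proof}
The hypotheses also hold for $C[-1]$ and $t+1$.
So by descending induction on $t$ we may assume that $N[-t-1]\in\U$.
Consider the exact triangle
$$
(\tau^{\ge t+1}C)[-1]\longrightarrow\H^t(C)[-t]\longrightarrow C\longrightarrow\tau^{\ge t+1}C.
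$$
The first term is in $\U$ by (b).
Hence so is the second, which has $N[-t]$ as a direct summand.
\end{proof}

\begin{prop}\label{domloc}
Let $(R,\m,k)$ be local, and suppose that $k[-n]\in\U$ for some $n$.
Let $M$ and $X$ be modules with $X\in\U$ and $\depth M\ge\depth X$.
If $\E_\U(M)$ has finite length, then $M\in\U$.
\end{prop}

\begin{proof}
We may assume that $M\ne0$, so that $t=\depth X$ is finite.
Let $\xx=x_1,\dots,x_e$ generate $\m$.
The complex $\K(\xx)\otimes X$ is in $\U$, and its cohomology consists of $k$-vector spaces starting in degree $t$.
Lemma \ref{climb} gives $k[-t]\in\U$.

Put $M_0=M$ and $M_i=\K(x_i)\otimes M_{i-1}$.
The cohomology of $M_e\cong\K(\xx)\otimes M$ consists of $k$-vector spaces in degrees $\ge t$, so $M_e\in\U$ by (b).
Each $\E_\U(M_i)$ has finite length by Lemma \ref{loc}(3).
Hence Lemma \ref{key} shows that $M_i\in\U$ implies $M_{i-1}\in\U$, and we arrive at $M\in\U$.
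\end{proof}

To return to modules, note that a resolution $P$ of a complex $C$ with $\H^{<0}(C)=0$ gives an exact triangle
\begin{equation}\label{tri}
P^{\ge1}\longrightarrow C\longrightarrow\C(P)\longrightarrow P^{\ge1}[1].
\end{equation}
Its first term is perfect, and belongs to every resolving subcategory of $\D(R)$ by (a).

The following criterion is due to \cite{DT} for Cohen--Macaulay rings and to \cite{T21} in general.

\begin{thm}\label{domcrit}
Let $\X$ be a dominant resolving subcategory of $\mod R$, and let $M$ be a module.
Suppose that for each prime $\p$ there is $X\in\X$ with $\depth M_\p\ge\depth X_\p$.
Then $M\in\X$.
\end{thm}

\begin{proof}
Put $\U=\tX$.
For each $\p$ there is $n$ with $\syz^n\kappa(\p)\in\U_\p$.
Applying \eqref{tri} to the minimal resolution of $\kappa(\p)[-n]$ gives $\kappa(\p)[-n]\in\U_\p$.
Lemma \ref{loc}(2) and Proposition \ref{domloc} now show that $M\in\U$, and so $M\in\X$ by Lemma \ref{bridge}.
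\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec:proofs}

It remains to realize every grade consistent function.
For this we use tails of Koszul complexes, as Hrbek and \v{S}\v{t}ov\'{\i}\v{c}ek do in \cite{HS}.

\begin{lem}\label{tail}
Let $f$ be a grade consistent function and $\p$ a prime.
There is $L\in\PD(R)$ with $\pd L_\p=f(\p)$ and $\pd L_\q\le f(\q)$ for all primes $\q$.
\end{lem}

\begin{proof}
Put $n=f(\p)$, let $K$ be the Koszul complex on a generating set of $\p$, and let $L$ be the cokernel of $K^{n-1}\to K^n$.
As $n\le\grade\p$, the sequence
$$
0\to K^0\to K^1\to\cdots\to K^n\to L\to0
$$
is exact.
At a prime $\q\supseteq\p$ it localizes to a minimal free resolution with $K^0_\q=R_\q$, so $\pd L_\q=n\le f(\q)$.
At any other prime $\q$, the complex $K_\q$ is split exact, so $L_\q$ is free.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{A}}]
We first check that the maps are well defined.
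Let $\X\subseteq\PD(R)$ be resolving.
Given $\p$, choose $\q\supseteq\p$ with $\depth R_\q=\grade\p$ \cite[Proposition 1.2.10]{BH}.
For $X\in\X$ the Auslander--Buchsbaum formula gives $\pd X_\p\le\pd X_\q\le\grade\p$.
Since $R\in\X$ and localization does not increase projective dimension, $\phi(\X)$ is grade consistent.

For a grade consistent $f$, the behavior of projective dimension in short exact sequences shows that $\psi(f)$ is resolving.
If $M\in\psi(f)$, then the nonfree loci of the modules $\syz^nM$ form a descending chain of closed sets with empty intersection.
One of them is therefore empty, and $M\in\PD(R)$.

Lemma \ref{tail} gives $\phi\psi(f)=f$.
Clearly $\X\subseteq\psi\phi(\X)$.
Conversely, each $M\in\psi\phi(\X)$ satisfies the hypothesis of Theorem \ref{crit} for $\U=\tX$.
Hence $M\in\tX\cap\mod R=\X$.
\end{proof}

For the remaining theorems we need one published finiteness result.
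By \cite[Theorem 1.1]{AIL}, for every module $M$ the function $\p\mapsto\depth R_\p-\depth M_\p$ is bounded above; this is obvious when $\dim R<\infty$.
If $R$ is Cohen--Macaulay and $n\ge0$, the depth lemma gives
\begin{equation}\label{mcm}
\height\p-\depth M_\p\le n\iff(\syz^nM)_\p\text{ is maximal Cohen--Macaulay}.
\end{equation}
So over a Cohen--Macaulay ring every module has a syzygy that is maximal Cohen--Macaulay at all primes.
Such a syzygy lies in $\psi'(f)$ for every $f$.

\begin{proof}[{\bf Proof of Theorem \ref{B}}]
Let $\X$ be any resolving subcategory.
Then $0\le\phi'(\X)(\p)\le\height\p=\grade\p$.
The function $\phi'(\X)$ is order preserving by \eqref{mcm}, because the maximal Cohen--Macaulay property localizes.
So $\phi'(\X)$ is grade consistent.

For a grade consistent $f$, the subcategory $\psi'(f)$ is resolving by the depth lemma.
It is dominant because it contains a syzygy of each $R/\p$.

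By the Auslander--Buchsbaum formula, the module $L$ of Lemma \ref{tail} lies in $\psi'(f)$ and satisfies $\height\p-\depth L_\p=f(\p)$.
Thus $\phi'\psi'(f)=f$.
If $\X$ is dominant, then $\psi'\phi'(\X)=\X$ by Theorem \ref{domcrit}.
\end{proof}

\section{Classification for hypersurfaces and complete intersections}\label{sec:ci}

In this section we prove Theorem \ref{Cthm}.
Recall that a local ring is a \emph{hypersurface} if its embedding dimension exceeds its depth by at most one; such a ring is Cohen--Macaulay.
The next lemma is essentially known from \cite{T10}, and we include a proof.

\begin{lem}\label{hyp}
Let $(R,\m,k)$ be a local hypersurface of dimension $d$.
If a resolving subcategory $\U$ of $\D(R)$ contains a nonfree maximal Cohen--Macaulay module $Y$, then $k[-d]\in\U$.
\end{lem}

\begin{proof}
By prime avoidance there is a regular sequence $\xx=x_1,\dots,x_d$ that is part of a minimal generating set of $\m$.
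Then $A=R/(\xx)$ is artinian with principal maximal ideal $tA$.
Let $\ell$ be its length.
As $\xx$ is $Y$-regular, we have $(Y/\xx Y)[-d]\cong\K(\xx)\otimes Y\in\U$, and $Y/\xx Y$ is not free over $A$.
Every $A$-module is a direct sum of cyclic ones, so $(A/t^iA)[-d]\in\U$ for some $0<i<\ell$.
Take the least such $i$.
The sequence
$$
0\to A/t^iA\xrightarrow{\binom{1}{t}}A/t^{i-1}A\oplus A/t^{i+1}A\xrightarrow{(t,\,-1)}A/t^iA\to0
$$
is exact, so $(A/t^{i-1}A)[-d]\in\U$.
This forces $i=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Cthm}}]
In both parts $R$ is Cohen--Macaulay, and the maps are well defined by the proof of Theorem \ref{B}.
The subcategory attached to a pair $(W,f)$ or $(\T,f)$ contains the modules of Lemma \ref{tail}, so $\phi'$ recovers $f$ from it.

(1) For $\p\in W$, a high syzygy $N$ of $R/\p$ lies in $\psi'(f)$ and satisfies $\p\in\IPD(N)\subseteq V(\p)\subseteq W$.
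So $W$ is recovered as well.

Now let $\X$ be resolving and put $\U=\tX$.
Let $M\in\psi'\phi'(\X)$ satisfy $\IPD(M)\subseteq\IPD(\X)$.
We must show that $M\in\X$.
If not, choose $\p$ as in Lemma \ref{loc}(2), and choose $X\in\X$ with $\depth X_\p\le\depth M_\p$.

If $\p\notin\IPD(\X)$, then $M_\p$ and $X_\p$ have finite projective dimension and $\pd M_\p\le\pd X_\p$, so Proposition \ref{perf} applies.
If $\p\in\IPD(\X)$, then by taking syzygies we find a nonfree maximal Cohen--Macaulay module in $\U_\p$, so Lemma \ref{hyp} and Proposition \ref{domloc} apply.
In either case $M_\p\in\U_\p$, a contradiction.

(2) Let $C\in\T$.
Apply \eqref{tri} to $C[-n]$ for large $n$, and then take syzygies.
This shows that $C$ is built from a perfect complex and a shift of a module in $\T\cap\psi'(f)$.
Hence $\thick(\T\cap\psi'(f))=\T$.

Now let $\X$ be resolving, put $\U=\tX$, and let $M\in\thick\X\cap\psi'\phi'(\X)$.
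We must show that $M\in\X$.
The union of the subcategories $\U[n]$ is thick and contains $\X$, so $M[-n]\in\U$ for some $n$.

For an $R$-module $N$, put $N^\sharp=(R\otimes_S^{\mathbf L}N)[-c]$.
This complex is perfect over $R$, since $N$ has finite projective dimension over $S$ (compare \cite{DGI}).
Resolving $R$ by the Koszul complex over $S$ gives
$$
\H^i(N^\sharp)=\Tor^S_{c-i}(R,N)\cong N^{\binom{c}{i}}\qquad(0\le i\le c),
$$
and the other cohomology modules vanish.
Let $\q\in\Spec S$ be the preimage of $\p\in\Spec R$.
A minimal resolution over $S_\q$ remains a minimal complex after tensoring with $R_\p$, so
$$
\pd(N^\sharp)_\p=\pd_{S_\q}N_\p-c=\height\p-\depth N_\p.
$$
By (b) and the first formula, $X^\sharp\in\U$ for all $X\in\X$.
By Theorem \ref{crit} and the second formula, $M^\sharp\in\U$.
If $M\ne0$, Lemma \ref{climb} with $N=M$ and $C=M^\sharp$ now gives $M\in\U\cap\mod R=\X$.
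\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS}
{\sc L. Alonso Tarr\'{\i}o; A. Jerem\'{\i}as L\'opez; M. Saor\'{\i}n}, Compactly generated $t$-structures on the derived category of a Noetherian ring, {\em J. Algebra} {\bf 324} (2010), 313--346.

\bibitem{APST}
{\sc L. Angeleri H\"ugel; D. Posp\'{\i}\v{s}il; J. \v{S}\v{t}ov\'{\i}\v{c}ek; J. Trlifaj}, Tilting, cotilting, and spectra of commutative noetherian rings, {\em Trans. Amer. Math. Soc.} {\bf 366} (2014), 3487--3517.

\bibitem{AIL}
{\sc L. L. Avramov; S. B. Iyengar; J. Lipman}, Reflexivity and rigidity for complexes I: Commutative rings, {\em Algebra Number Theory} {\bf 4} (2010), 47--86.

\bibitem{BIK}
{\sc D. J. Benson; S. B. Iyengar; H. Krause}, A local-global principle for small triangulated categories, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 158} (2015), 451--476.

\bibitem{BH}
{\sc W. Bruns; J. Herzog}, {\em Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

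\bibitem{DT}
{\sc H. Dao; R. Takahashi}, Classification of resolving subcategories and grade consistent functions, {\em Int. Math. Res. Not. IMRN} (2015), no. 1, 119--149; \texttt{arXiv:1202.5605}.

\bibitem{DGI}
{\sc W. Dwyer; J. P. C. Greenlees; S. Iyengar}, Finiteness in derived categories of local rings, {\em Comment. Math. Helv.} {\bf 81} (2006), 383--432.

\bibitem{Ga}
{\sc P. Gabriel}, Des cat\'egories ab\'eliennes, {\em Bull. Soc. Math. France} {\bf 90} (1962), 323--448.

\bibitem{HHL}
{\sc D. Herbera; M. Hrbek; G. Le Gros}, Cotorsion pairs and Tor-pairs over commutative noetherian rings, \texttt{arXiv:2411.04514}.

\bibitem{Hop}
{\sc M. J. Hopkins}, Global methods in homotopy theory, {\em Homotopy theory (Durham, 1985)}, London Math. Soc. Lecture Note Ser. 117, Cambridge University Press, 1987, 73--96.

\bibitem{HS}
{\sc M. Hrbek; J. \v{S}\v{t}ov\'{\i}\v{c}ek}, Tilting classes over commutative rings, {\em Forum Math.} {\bf 32} (2020), 235--267.

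\bibitem{N}
{\sc A. Neeman}, The chromatic tower for $D(R)$, {\em Topology} {\bf 31} (1992), 519--532.

\bibitem{Sa}
{\sc W. Sanders}, Classifying resolving subcategories, {\em Pacific J. Math.} {\bf 286} (2017), 401--438.

\bibitem{St}
{\sc G. Stevenson}, Subcategories of singularity categories via tensor actions, {\em Compos. Math.} {\bf 150} (2014), 229--272.

\bibitem{T10}
{\sc R. Takahashi}, Classifying thick subcategories of the stable category of Cohen--Macaulay modules, {\em Adv. Math.} {\bf 225} (2010), 2076--2116.

\bibitem{T14}
{\sc R. Takahashi}, Reconstruction from Koszul homology and applications to module and derived categories, {\em Pacific J. Math.} {\bf 268} (2014), 231--248.

\bibitem{T21}
{\sc R. Takahashi}, Classification of dominant resolving subcategories by moderate functions, {\em Illinois J. Math.} {\bf 65} (2021), 597--618.

\bibitem{T23}
{\sc R. Takahashi}, Classifying preaisles of derived categories of complete intersections, \texttt{arXiv:2309.06074}.

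\end{thebibliography}
\end{document}
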